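# Unconstrained superfields for unitary representations of superconformal groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

A unitary irreducible representation of a superconformal group defines a superfield on every flag superspace fibred over spacetime. We determine exactly when this superfield is irreducible without constraints. The criterion covers all such superspaces and all positive energy unitary representations of $SU(m,\bar m|N)$, $OSp(N|2m)$ with $N\geq2$, $OSp(2m^*|2N)$ and $F(4)$. In particular, one superspace carries every unitary representation without constraints if and only if its Levi subalgebra contains the supercharges which define the superconformal index. This holds for analytic superspaces in three, four, five and six dimensions, and for some further spaces. In the course of the proof we show that the standard shortening conditions generate all null states.

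## 1 Introduction

Short multiplets of a superconformal field theory obey differential constraints on super Minkowski space. Harmonic and analytic superspaces [1] solve such constraints, and after complexification they become open subsets of flag supermanifolds of the superconformal group [2]. Heslop [3] found that every unitary irreducible representation of $SU(2,2|N)$ is an unconstrained holomorphic field on $(N,p,q)$ analytic superspace with $p,q\geq1$, provided that superindices are allowed. He later took the formalism to six dimensions [4]. Analytic superspaces in three and five dimensions are discussed in [5, 6].

The argument of [3] checks that the singular vectors of Dobrev and Petkova [7] vanish on analytic superspace. It takes for granted that no new singular vectors appear once these have been removed. It also gives only a sufficient condition on the superspace, for the spaces attached to one Dynkin diagram. In this paper we prove a necessary and sufficient condition for each representation and each superspace, whatever its Dynkin diagram, in all dimensions from three to six. The three classical families are treated in arbitrary rank.

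There are several related results. Unitary bounds and primary null states are listed in [7, 8, 9]. The unitary representations of $su(m,\bar m|N)$ are classified in [10, 11], and branching to the even subalgebra is treated in [12]. The irreducibility criteria of [13, 14] concern induction from a purely even Levi subalgebra, so they exclude superindices. For oscillator representations, the homology formulae of [15] describe the relations relative to a maximal parabolic. Our Theorem 2, which includes continuous labels and $F(4)$, is the supersymmetric counterpart of a theorem of Davidson, Enright and Stanke [16].

The tools are well known. We use the quadratic Casimir to exclude singular vectors, as one does for integrable Kac–Moody modules [17]. We use odd reflections [18] to compare Borel subalgebras, and they are combined with positivity of norms much as in [10]. We do not consider non-unitary representations or the higher cohomology needed on twistor spaces. We also omit $N=1$ in three dimensions, where there is no internal symmetry and no analytic superspace.

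In section 2 we describe the algebras and superspaces and state the criterion. In section 3 we find all the null states of a unitary representation. Section 4 follows highest weights through odd reflections, and section 5 proves the criterion. Section 6 contains examples. An appendix relates superfields to induced modules.

## 2 Superconformal algebras and their superspaces

### 2.1 Roots

The dilation generator $D$ grades the complexified algebra:
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_{-1/2}\oplus\mathfrak k\oplus\mathfrak g_{1/2}\oplus\mathfrak g_1 .$$
Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak k$. The roots of $\mathfrak k$ are Lorentz roots and R-roots. Those of $\mathfrak g_{1/2}$ and $\mathfrak g_1$ are Q-roots and P-roots.

For the classical algebras a weight is $\sum x_i\epsilon_i+\sum\bar x_k\bar\epsilon_k+\sum y_a\delta_a$, with $i\le m$, $k\le\bar m$ and $a\le n$. The basis is orthogonal, with square $1$ for each $\epsilon,\bar\epsilon$ and $-1$ for each $\delta$. The $\bar\epsilon_k$ occur only in the first family below. The Lorentz roots are $\epsilon_i-\epsilon_k$ and $\bar\epsilon_i-\bar\epsilon_k$.

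| algebra | $n$ | R-symmetry | Q-roots | P-roots |
|---|---|---|---|---|
| $u(m,\bar m\vert N)$ | $N$ | $gl(N)$ | $\epsilon_i+\delta_a,\ \bar\epsilon_k-\delta_a$ | $\epsilon_i+\bar\epsilon_k$ |
| $osp(N\vert 2m)$, $N\ge2$ | $\lfloor N/2\rfloor$ | $so(N)$ | $\epsilon_i\pm\delta_a$, and $\epsilon_i$ for odd $N$ | $\epsilon_i+\epsilon_k,\ i\le k$ |
| $osp(2m^*\vert 2N)$, $m\ge2$ | $N$ | $sp(2N)$ | $\epsilon_i\pm\delta_a$ | $\epsilon_i+\epsilon_k,\ i<k$ |

Dimensions four, three and six are the cases $m=\bar m=2$, $m=2$ and $m=4$ respectively. Irreducible highest weight modules stay irreducible on passing from $u$ to $su$. We also allow $\bar m=0$, which is needed in section 5.3.

For the five-dimensional algebra $F(4)$ a weight is $(\Delta;h_1,h_2;r)$, with square $\Delta^2+h_1^2+h_2^2-3r^2$. Here $(h_1,h_2)$ is an $so(5)$ weight and $r$ is the $su(2)$ spin. The P-roots are $(1;\pm1,0;0)$, $(1;0,\pm1;0)$ and $(1;0,0;0)$. The Q-roots are $s_i\pm w_1$, where $w_1=(0;0,0;\frac12)$ and $s_1,\dots,s_4$ are $(\frac12;\pm\frac12,\pm\frac12;0)$ with signs $++,+-,-+,--$. We set $m=4$ and $n=1$.

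We call an irreducible $\mathfrak k$-submodule of $\mathfrak g_{1/2}$ a *sector*. There are two sectors for $u(m,\bar m|N)$ with $\bar m\ge1$ and for $osp(2|2m)$, and otherwise there is one. Formulae are written for the first sector. For the second, replace $m,\epsilon_i,\delta_a$ by $\bar m,\bar\epsilon_i,-\delta_{n+1-a}$, where $\bar m=m$ and $\bar\epsilon_i=\epsilon_i$ for $osp(2|2m)$.

The roots of a sector have the form $s_i+w$, with $w$ an R-symmetry weight. We say that $s_i+w$ lies in *row* $i$ and *column* $w$. In the classical cases $s_i=\epsilon_i$, and we put $w_a=\delta_a$. The highest column consists of the isotropic roots
$$\gamma_i=s_i+w_1,\qquad i=1,\dots,m .$$

The *lowering* roots are the P-roots, the Q-roots and the usual negative roots of $\mathfrak k$. Their negatives, the raising roots, define the standard Borel subalgebra. The simple lowering roots are those of $\mathfrak k$ together with $\gamma_1$ for each sector. Let $\rho$ be half the sum of the even raising roots minus half the sum of the odd ones. "Dominant" always means dominant integral for $\mathfrak k$.

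Three properties can be read off from the lists of roots.

**(R1)** Each $s_i-s_{i+1}$ is a simple raising Lorentz root. Moreover $(\gamma_k,\gamma_i)<0$ for $k\ne i$, and $(\rho,\gamma_i)=\sum_{k<i}(\gamma_k,\gamma_i)$. In the classical cases this sum is $1-i$.

**(R2)** Q-roots in different columns or different sectors have non-negative product. The product vanishes unless their sum is a P-root or they lie in the same row of one sector.

**(R3)** Every P-root is a sum of two Q-roots. Twice a non-isotropic Q-root is a P-root.

Hermitian conjugation is antilinear and obeys $[a,b\}^*=[b^*,a^*\}$. For a P-, Q- or R-root $\beta$, the root vector can be normalised so that
$$[e_\beta^*,e_\beta\}\ \text{ acts as }\ (\nu,\beta)\ \text{ on vectors of weight }\nu. \tag{1}$$
For Lorentz roots the sign is opposite. Thus in a unitary module
$$(\nu,\beta)\ge0\quad\text{for every weight }\nu\text{ and every Q-root }\beta, \tag{2}$$
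and equality means that $e_\beta$ and $e^*_\beta$ both kill the weight space. We write $Q_i=e_{\gamma_i}$ and $S_i=Q_i^*$.

### 2.2 Unitary bounds

For real dominant $\lambda$, let $M(\lambda)$ be induced from the irreducible $\mathfrak k$-module of highest weight $\lambda$, with $\mathfrak g_{-1/2}$ and $\mathfrak g_{-1}$ acting as zero. Let $v$ be its highest weight vector and $L(\lambda)$ its irreducible quotient. Labels without an argument, such as $x_i$, are those of $\lambda$.

For each sector let $\mathfrak a$ be spanned by $\mathfrak h$, the Lorentz generators and the $Q_i,S_i$. Up to an even summand it is $gl(m|1)$, or $osp(2|4)$ in the case of $F(4)$. The $\mathfrak a$-module generated by $v$ is a Kac module, that is, the exterior algebra on the $Q_i$ tensored with an irreducible Lorentz module. Denote its irreducible quotient by $A(\lambda)$. If $L(\lambda)$ is unitary then so is $A(\lambda)$. We quote the following result [19].

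**(K)** A Kac module of $gl(m|1)$ or $osp(2|4)$ is either irreducible or has an irreducible maximal submodule.

Put $u_0=v$ and $u_i=Q_i\cdots Q_1v$. A raising Lorentz generator turns each $Q_k$ into a multiple of an earlier one, so it kills every $u_i$. For $k<i$ the anticommutator $\{S_i,Q_k\}$ is such a generator, and hence $S_iu_{i-1}=0$. By (1) and (R1), the invariant Hermitian form satisfies
$$\|u_i\|^2=(\lambda+\rho,\gamma_i)\,\|u_{i-1}\|^2. \tag{3}$$

Suppose that $A(\lambda)$ is unitary. Let $j$ be the first index with $(\lambda+\rho,\gamma_j)=0$, and call the sector *short*. If there is no such index, put $j=m+1$ and call it *long*. In either case $(\lambda+\rho,\gamma_i)>0$ for $i<j$. Every non-zero submodule of the Kac module contains $u_m$, so the Kac module of a long sector is irreducible.

**Lemma 1.** *Let $A(\lambda)$ be unitary. In the classical cases a long sector has $x_m-y_1>m-1$. A short sector has*
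$$x_j=\dots=x_m=y_1+j-1, \tag{4}$$
*and then $y_1(\nu)\le x_m$ for every weight $\nu$ of $A(\lambda)$.*

*For $F(4)$ put $E=\Delta-3r$. Either $j\geq4$ and $E\geq h_1+h_2+4$, or $j=3$, $E=h_1+3$ and $h_2=0$, or $j=1$ and $E=h_1=h_2=0$.*

*Proof.* In the classical cases $(\lambda+\rho,\gamma_i)=x_i-y_1-i+1$, which gives the first claim. In a short sector, (2) applied to $u_{j-1}$ gives $x_i-y_1\ge j-1$ for $i\ge j$. Together with dominance this proves (4). The case of equality in (2) then shows that all the $Q_i$ kill $u_{j-1}$ in $A(\lambda)$. So $A(\lambda)$ is obtained from $u_{j-1}$ by Lorentz generators and the $S_i$, none of which raises $y_1$. On $u_{j-1}$ this label is $y_1+j-1=x_m$.

For $F(4)$ the numbers $2(\lambda+\rho,\gamma_i)$ are
$$E+h_1+h_2,\quad E+h_1-h_2-1,\quad E-h_1+h_2-3,\quad E-h_1-h_2-4 .$$
For $j=1,2,3$, inequality (2) for $u_{j-1}$ and $\gamma_4$ gives $E-h_1-h_2\ge0,2,3$ respectively. This excludes $j=2$ and gives the stated labels. ∎

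### 2.3 Flag superspaces and superfields

A real element $Z\in\mathfrak h$ defines a parabolic subalgebra $\mathfrak p$, spanned by $\mathfrak h$ and the root vectors with $Z(\beta)\le0$. Its Levi subalgebra $\mathfrak l$ has the roots with $Z(\beta)=0$. Using the even Weyl group we take $Z\ge0$ on all even lowering roots. When the R-symmetry is $so(2n)$ with $n\geq2$, we also use the automorphism $\delta_n\to-\delta_n$ to arrange that $Z(\delta_n)\le0$.

We require $Z>0$ on P-roots. The *flag superspace* $X$ is the open subset of the coset space whose body is affine spacetime times a flag manifold of $\mathfrak k$. We put no condition on the odd roots. The spaces of [3] are those for which $Z\ge0$ on Q-roots as well, and their crossed nodes are the simple lowering roots with $Z>0$.

Let $L=L(\lambda)$ be unitary and let $V$ be its lowest $Z$-eigenspace. This is a finite dimensional irreducible $\mathfrak p$-module. The *unconstrained superfields* associated with $L$ are the holomorphic sections over $X$ of the homogeneous bundle with fibre $V^*$. As usual, irreducibility refers to the $\mathfrak k$-finite fields, which are polynomial in the spacetime coordinates. The following is proved in the appendix.

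**Lemma 2.** *The $\mathfrak k$-finite fields form the graded dual of $W$, the largest $\mathfrak k$-finite quotient of $U(\mathfrak g)\otimes_{U(\mathfrak p)}V$.*

Since $W$ maps onto $L$, no constraints are needed precisely when $W=L$.

The requirement $Z>0$ on P-roots removes only spaces of twistor type, which have no finite dimensional fibre of this kind. To see this, suppose that $\mathfrak l$ had a P-root $\beta$ and that $V$ were finite dimensional. Then $e_\beta$ and $e_\beta^*$ would be locally nilpotent on $L$. They generate $su(1,1)$, so by unitarity they would act as zero, and $L$ would be one-dimensional.

### 2.4 The irreducibility criterion

A short sector singles out a second root besides $\gamma_j$. In the classical cases put $c_a=x_m-y_a$. These are integers with $j-1=c_1\le c_2\le\dots\le c_n$. Define
$$\ell=\max\{a\le n:\ c_a\le m-1\},\qquad \eta=s_m+w_\ell .$$
For $F(4)$ put $\ell=1$ and $\eta=\gamma_4$. The sector is called *exceptional* in the following cases only.

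| algebra | condition |
|---|---|
| $osp(2n+1\vert2m)$, $osp(2m^*\vert2n)$ | $\ell=n$ and $x_m<m$ |
| $osp(2n\vert2m)$, $n\ge2$ | $\ell=n$ and $x_m+y_n<m+1$, or $\ell=n-1$ and $x_m+y_n<m$ |
| $F(4)$ | $2r+j<5$ |

**Theorem 1.** *Let $L(\lambda)$ be unitary and let $X$ be any flag superspace. The unconstrained superfields on $X$ are irreducible if and only if every short sector satisfies both of the following conditions:*

*(i) $Z(\gamma_j)\le0$;*

*(ii) $Z(\eta)\ge0$, or the sector is exceptional.*

The two inequalities say that $Q_j$ and $e_\eta^*$ belong to the isotropy algebra.

**Corollary.** *The unconstrained superfields on $X$ are irreducible for every unitary $L(\lambda)$ if and only if $Z(\gamma_m)=0$ in each sector.*

The supercharge $Q_m$ has highest R-symmetry weight and lowest spin weight. It is the one used to define the superconformal index [20].

## 3 Null states of unitary representations

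**Theorem 2.** *Suppose that $A(\lambda)$ is unitary for each sector. Then the maximal submodule of $M(\lambda)$ is generated by the vectors $Q_j\cdots Q_1v$, one for each short sector.*

By (K), each of these vectors may be replaced by the highest weight vector of the maximal submodule of the Kac module. That vector is the familiar primary null state of [7, 8, 9].

Let $M'$ be the quotient of $M(\lambda)$ by the submodule which the vectors generate. Suppose that $M'$ is reducible. It then has a singular vector $u$ of dominant weight $\mu\ne\lambda$, and the quadratic Casimir gives
$$C(\mu)=C(\lambda),\qquad C(\nu)=(\nu+2\rho,\nu). \tag{5}$$
We shall show that $C(\mu)>C(\lambda)$.

### 3.1 Unitarity under the subalgebra

Fix a sector, and let $\mathfrak n$ be spanned by the lowering root vectors outside $\mathfrak a$. By (K), the $\mathfrak a$-module generated by $v$ in $M'$ is $A(\lambda)$. Therefore $M'=U(\mathfrak n)A(\lambda)$, and as an $\mathfrak a$-module $M'$ is a quotient of
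$$\bigoplus_{k\ge0}\mathfrak n^{\otimes k}\otimes A(\lambda). \tag{6}$$

Let $B$ be the invariant bilinear form of $\mathfrak g$, and put $\langle e,e'\rangle=-B(e^*,e')$ on $\mathfrak n$. Invariance of $B$ gives $\langle[a,e\},e'\rangle=\langle e,[a^*,e'\}\rangle$ for $a\in\mathfrak a$. Since $\mathfrak n$ has no Lorentz roots, (1) shows that its root vectors are orthonormal. Hence $\mathfrak n$ is a unitary $\mathfrak a$-module.

It follows that (6) is a direct sum of finite dimensional irreducible unitary $\mathfrak a$-modules. So $M'$ is such a sum too, whatever its null states may be. We draw two conclusions.

**(a)** The $\mathfrak a$-module generated by $u$ is $A(\mu)$, and it is unitary. Thus Lemma 1 applies to $\mu$.

**(b)** The difference $\theta=\mu-\lambda$ is a non-empty sum of roots of $\mathfrak n$.

For (b), note that $A(\mu)$ embeds in some $\mathfrak n^{\otimes k}\otimes A(\lambda)$. Expand its highest weight vector in a weight basis of the first factor. A coefficient of maximal weight is killed by the raising operators of $\mathfrak a$, so it is proportional to $v$.

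### 3.2 The classical algebras

By (b) and (R3) we can write
$$\theta=\sum k_i\gamma_i+\sum\bar k_i\bar\gamma_i+\sigma ,$$
where $k_i,\bar k_i\geq0$ and $\sigma$ is a sum of lowering R-roots. The barred terms belong to the second sector, if there is one. We claim that
$$k_i>0\quad\Longrightarrow\quad x_i-y_1(\mu)\ge i-1 . \tag{7}$$

No root of $\mathfrak n$ raises $y_1$. If $\lambda$ is long in this sector, (b) therefore gives $y_1(\mu)\le y_1$, and (7) follows from Lemma 1.

If $\lambda$ is short, Lemma 1 and (6) show that $y_1(\nu)\le x_m$ for every weight $\nu$ of $M'$. Let $j'$ be the index $j$ of $\mu$. By (a), the vector $Q_{j'-1}\cdots Q_1u$ is non-zero, so
$$y_1(\mu)+j'-1\le x_m\le x_i .$$
For $i\ge j'$, equation (4) for $\mu$ identifies the left side with $x_i(\mu)$. But $k_i>0$ implies $x_i(\mu)>x_i$. Hence $i<j'$, and (7) follows. The same argument applies in the second sector.

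Now split each weight as $\nu=\nu'+\nu''$, where $\nu''$ is the part along the $\delta_a$, and put $\tau=\lambda'+\mu''+\rho$. Then
$$C(\mu)-C(\lambda)=2(\theta,\tau)+(\theta',\theta')-(\theta'',\theta''). \tag{8}$$
We have $(\tau,\gamma_i)=x_i-y_1(\mu)-i+1$, which is non-negative whenever $k_i>0$, and similarly for $\bar\gamma_i$. Also $(\tau,\sigma)=(\mu+\rho,\sigma)\ge0$, because $\mu$ is dominant and R-roots have negative square. So $(\theta,\tau)\ge0$. The remaining part of (8) is strictly positive, since $\theta\ne0$. This contradicts (5).

### 3.3 The algebra $F(4)$

If $\lambda=0$, then $\mathfrak k$ and $Q_1$ kill $v$ in $M'$. All the supercharges then kill $v$, and $M'$ is one-dimensional. So let $\lambda\ne0$, and put $T=\Delta-h_1-h_2$. Lemma 1 gives $T(\lambda)\ge\frac32$.

The roots of $\mathfrak n$ are the P-roots, the roots $s_i-w_1$ and the root $-2w_1$. They have $E=1,2,3$ respectively, so $E(\mu)>0$ by (b). Lemma 1 for $\mu$ now gives $T(\mu)\ge3$.

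Put $\xi=\lambda+\mu+2\rho$, where $\rho=(-\frac12;\frac32,\frac12;\frac12)$. Then
$$\begin{aligned}
(\xi,\beta)&\ge T(\lambda)+T(\mu)-4>0\qquad(\beta\text{ a P-root}),\\
2(\xi,s_i-w_1)&\ge T(\lambda)+T(\mu)-2>0,\\
(\xi,-2w_1)&=3\,(r+r(\mu)+1)>0 .
\end{aligned}$$
By (b), $C(\mu)-C(\lambda)=(\xi,\theta)>0$. This contradicts (5) and completes the proof of Theorem 2. ∎

## 4 Odd reflections

### 4.1 Highest weights for other Borel subalgebras

Call a real $Y\in\mathfrak h$ *regular* if it vanishes on no root and is positive on the even lowering roots. The roots with $Y<0$ define a Borel subalgebra $\mathfrak b_Y$. A Q-root with $Y(\beta)<0$ will be called *flipped*, so the standard Borel subalgebra has no flipped roots.

No two flipped roots add up to a P-root, and by (R3) flipped roots are isotropic. If $s_i+w$ is flipped, so is $s_k+w'$ whenever $k\le i$ and $w'\geq w$.

A generic segment between two regular elements changes the sign of one Q-root at a time. Each change is an odd reflection, and obeys the following standard rule [18]. Let $u$ be a singular vector of weight $\nu$. Let $e$, of isotropic root $\zeta$, be the lowering operator which is about to become a raising operator.

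- If $(\nu,\zeta)\ne0$, then $eu$ is singular for the new Borel subalgebra and generates the same module as $u$. We call the step *typical*.
- If $(\nu,\zeta)=0$, then $eu$ is zero or singular for both Borel subalgebras. If it is zero, as it is in an irreducible module, then $u$ remains singular.

In particular, the $\mathfrak b_Y$-highest weight $\nu_Y$ of the unitary module $L$ is $\lambda$ plus a sum of distinct flipped roots.

**Lemma 3.** *A reflection in $\beta=s_i+w$ is typical for $L$ if $i<j$. In the classical cases it is also typical if $(\lambda,s_m+w)\ge m$.*

*Proof.* On either side of the reflection, the flipped roots of column $w$ lie in rows $k\le i$. So (R1) and (R2) give $(\nu_Y,\beta)\ge(\lambda,\beta)+(\rho,\gamma_i)$. By dominance, $(\lambda,\beta)$ is at least $(\lambda,\gamma_i)$ and at least $(\lambda,s_m+w)$. Under either hypothesis the lower bound is positive. ∎

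### 4.2 Reflections in the last row

Consider a short sector, and let $a\le\ell$. Let $\mathfrak b^{(a)}$ be the Borel subalgebra whose flipped roots fill the columns $w_1,\dots,w_a$. Let $\nu^{(a)}$ be the corresponding highest weight of $L$.

In the classical cases, flip the columns in turn, starting each at row 1. When $\epsilon_i+\delta_b$ is reached, (4) shows inductively that its product with the current weight is positive for $i\le c_b$ and zero for $i>c_b$. Hence
$$\nu^{(a)}=\lambda+\sum_{b\le a}\ \sum_{i\le c_b}(\epsilon_i+\delta_b). \tag{9}$$
Its labels $y_b$ for $b\le a$, and $x_i$ for $i>c_a$, all equal $x_m$. Its other labels $x_i$ are at least $x_m+1$. For $F(4)$, Lemma 1 gives $\nu^{(1)}=\lambda+\gamma_1+\dots+\gamma_{j-1}$. In every case $\nu^{(a)}$ is orthogonal to $s_m+w_a$.

Let $L^{(a)}$ be the irreducible module with $\mathfrak b^{(a)}$-highest weight $\nu^{(a)}-(s_m+w_a)$, and let $\lambda^{(a)}$ be its standard highest weight.

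**Lemma 4.** *In the classical cases*
$$y_a(\lambda^{(a)})=x_m-m,\qquad y_b(\lambda^{(a)})=y_b\ \ (b>a),\qquad y_{a-1}(\lambda^{(a)})=y_a-1\ \ (a>1).$$
*For $F(4)$, $r(\lambda^{(1)})=r+\frac12(j-5)$. Consequently $L^{(a)}$ is not $\mathfrak k$-finite if $a<\ell$, or if $a=\ell$ and the sector is exceptional.*

*Proof.* Unflip column $w_a$, starting at row $m$. The first step leaves the weight unchanged. All later steps are typical, by (2) for $\nu^{(a)}$ and (R1). The result is $\nu^{(a)}-\sum_i(s_i+w_a)$. The remaining reflections do not change $y_b$ for $b\ge a$, so this gives the first two formulae and the formula for $F(4)$.

At this stage the $\epsilon_i$ label is $x_m-1$ for $i>c_a$ and at least $x_m$ otherwise, while the $\delta_{a-1}$ label is $x_m$. In column $w_{a-1}$, the step in row $m$ therefore has product $-1$. The steps with $c_a<i<m$ then have product zero, and those with $i\le c_a$ have positive product. The final $\delta_{a-1}$ label is $x_m-1-c_a=y_a-1$.

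If $a<\ell$ then $y_{a+1}=x_m-c_{a+1}>x_m-m$, so $\lambda^{(a)}$ is not dominant. If $a=\ell$, the exceptional cases are exactly those in which $\lambda^{(\ell)}$ violates the condition at the last R-symmetry node, namely $y_n\ge0$, $y_{n-1}+y_n\ge0$ or $r\ge0$. ∎

## 5 Fields on an arbitrary flag superspace

### 5.1 Sufficiency of the conditions

Assume (i) and (ii). Take a generic regular $Y$ whose set of flipped roots is either empty or $\{\gamma_1,\dots,\gamma_j\}$ for one short sector. We first show that $W$ is generated by a $\mathfrak b_Y$-singular vector.

Follow $Z+tY$ as $t$ increases from zero. For small $t>0$ its Borel subalgebra lies in $\mathfrak p$, so a highest weight vector of $V$ is singular and generates $W$. By (i), every reflection on the way unflips a root $\beta=s_i+w$ with $Z(\beta)<0$.

Suppose that, before such a step, $W$ has a singular generator $u$. Its weight $\nu$ is the current highest weight of $L$. A typical step gives a new singular generator. Otherwise $(\nu,\beta)=0$, the sector of $\beta$ is short by Lemma 3, and we must show that $e_\beta^*u=0$. If this vector were non-zero, it would be singular of weight $\nu-\beta$. The irreducible module $L'$ with this highest weight would then be $\mathfrak k$-finite. There are two cases.

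*The case $i<m$.* Put $\alpha=s_i-s_{i+1}$. Inequality (2) for the Q-root $\beta-\alpha$ gives $(\nu,\alpha)\le0$. Since $(\beta,\alpha)>0$, the weight $\nu-\beta$ is not dominant. This is a contradiction.

*The case $i=m$.* With our conventions on $Z$, the inequality $Z(\beta)<0$ forces $w=w_a$ for some $a$. Lemma 3 gives $a\le\ell$. By (ii), $a=\ell$ is possible only in an exceptional sector.

The columns $w_1,\dots,w_a$ are flipped. No other flipped root lies in row $m$ of this sector, so all the others are orthogonal to $\beta$ by (R2). Unflipping them changes the highest weights of $L$ and $L'$ in the same way. Thus $L'=L^{(a)}$, which contradicts Lemma 4.

The claim follows. Taking $Y$ with no flipped roots shows that $W$ is a quotient of $M(\lambda)$. Now take $Y$ with flipped roots $\gamma_1,\dots,\gamma_j$. The weight $\nu_Y=\lambda+\gamma_1+\dots+\gamma_{j-1}$ minimises $Y$ on $W$. The vector $Q_j\cdots Q_1v$ has weight $\nu_Y+\gamma_j$ and $Y(\gamma_j)<0$, so it vanishes in $W$. This holds for each short sector, and Theorem 2 gives $W=L$.

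### 5.2 Necessity of the first condition

Write $H^0$ for the lowest $Z$-eigenspace of a module $H$. To prove that $W\ne L$, it is enough to find a reducible $\mathfrak k$-finite module $H$ which is generated by $H^0$ and has $H^0\cong V$. Such a module is a quotient of $W$.

Suppose that $Z(\gamma_j)>0$ in a short sector $\mathfrak q$. Let $\bar{\mathfrak k}$ be the Levi subalgebra obtained by crossing only the node $\gamma_1$. It consists of $\mathfrak k$, together with the other sector and its conjugate if these exist. Induce from the finite dimensional irreducible module $\bar V=U(\bar{\mathfrak k})v\subset L$ to obtain
$$H=U(\mathfrak q\oplus\mathfrak g_1)\otimes\bar V .$$
This module is $\mathfrak k$-finite and maps onto $L$. It is reducible, because $Q_j\cdots Q_1v\ne0$ in $H$.

The roots of $\mathfrak q$ with $Z\le0$ lie in rows $i<j$. Their root vectors anticommute, since $Z>0$ on P-roots. Let $\Pi$ be their product. The space $H^0$ is spanned by the subproducts of $\Pi$ containing every factor with $Z<0$, applied to $\bar V^0$.

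Choose a regular $Y$ near $Z$ which flips exactly the Q-roots with $Z\le0$. A small perturbation of $Z-\varepsilon D$ will do. Let $\bar v\in\bar V^0$ be the corresponding highest weight vector of $\bar V$.

In passing from the standard Borel subalgebra to $\mathfrak b_Y$, all the steps in $\mathfrak q$ are typical for $L$, by Lemma 3. By (R2) they do not affect the steps in the other sector. So $\nu_Y$ is the weight of $\Pi\bar v$. This vector spans the lowest $Y$-eigenspace of $H$, and therefore has non-zero image in $L$.

Suppose that the kernel of $H^0\to L$ were non-zero. Multiplying by root vectors of $\mathfrak q\cap\mathfrak l$, we would find in it an element $\Pi x$ with $0\ne x\in\bar V^0$. The algebra $\mathfrak l\cap\bar{\mathfrak k}$ preserves the line through $\Pi$: its even part acts on a top exterior power, and its odd part anticommutes with each factor. This algebra acts irreducibly on $\bar V^0$, so the kernel would contain $\Pi\bar v$, a contradiction.

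Hence $H^0\cong V$. The submodule generated by $H^0$ maps onto $L$, so it contains $v$ and equals $H$. Thus $W\ne L$.

### 5.3 Necessity of the second condition

Assume that (i) holds in all short sectors, but that $Z(\eta)<0$ in a short sector which is not exceptional. Write $L^-=L^{(\ell)}$ and $\lambda^-=\lambda^{(\ell)}$. We construct a non-split $\mathfrak k$-finite extension
$$0\to L^-\to H\to L\to0 \tag{10}$$
and show that it is a quotient of $W$.

*An extension for a subalgebra.* Let $\mathfrak c$ be the standard Levi subalgebra whose simple roots are those of $\mathfrak a$, the roots $\delta_{a+1}-\delta_a$ with $a<\ell$, and $\bar\gamma_1$ if there is a second short sector. In that last case $Z(\eta+\bar\gamma_1)<0$, so $\eta+\bar\gamma_1$ is not a P-root. The algebra is then $u(m,\bar m|N)$ with $\ell<N$.

In all cases, therefore, $\mathfrak c$ has no P-roots and splits as $\mathfrak c_1\oplus\mathfrak c_2$, where $\mathfrak c_1$ is $gl(m|\ell)$ or $osp(2|4)$. The module $G=U(\mathfrak c)v\subset L$ is irreducible and factorises as $G_1\otimes G_2$.

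Take the opposite Kac module of $\mathfrak c_1$, in which the conjugate supercharges act freely, with highest weight vector $u$ of weight $\nu^{(\ell)}$. The vector $e_\eta^*u$ is non-zero and singular. The quotient by the submodule it generates is irreducible. For $osp(2|4)$ this follows from (K), with supercharges and conjugates interchanged. For $gl(m|\ell)$ it is section 5.1 with $\bar m=0$, applied to the parabolic obtained by adjoining $e^*_\eta$ to $\mathfrak b^{(\ell)}\cap\mathfrak c_1$.

Now divide the opposite Kac module by the maximal submodule of $U(\mathfrak c_1)e_\eta^*u$, and tensor with $G_2$. We obtain a non-split extension of finite dimensional $\mathfrak c$-modules
$$0\to G^-\to\hat G\to G\to0 ,$$
where $G^-$ is irreducible with standard highest weight $\lambda^-$.

*The extension for $\mathfrak g$.* The weight $\lambda^-$ is dominant. At the even nodes of $\mathfrak c$ this holds because $G^-$ is finite dimensional. At the other nodes it follows from Lemma 4, since $x_m-m\ge y_{\ell+1}$ when $\ell<n$, and the sector is not exceptional.

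Let $\vee$ denote the graded dual twisted by $*$. It reverses exact sequences and fixes the irreducible modules considered here. Lift the highest weight vector of $G^-$ to a weight vector $v^-\in\hat G^\vee$.

Every weight of $G$ has $\delta_\ell$ label at least $y_\ell$, and $y_\ell>x_m-m=y_\ell(\lambda^-)$. The raising operators of $\mathfrak c$ send $v^-$ into $G$ without increasing this label, so they kill it. For $F(4)$ the same argument applies with the label $r$. Since the extension does not split, $v^-$ generates $\hat G^\vee$.

Induce $\hat G^\vee$ to $\mathfrak g$ from the standard parabolic with Levi subalgebra $\mathfrak c$. For each simple root $\alpha$ of $\mathfrak k$ outside $\mathfrak c$, divide out the singular vector $f_\alpha^{n_\alpha+1}v^-$. Here $f_\alpha$ is the lowering operator and $n_\alpha$ is the Dynkin label of $\lambda^-$. The result is $\mathfrak k$-finite, and the weight spaces of $\hat G^\vee$ are unaffected. Its dual thus contains $\hat G$, annihilated by the raising operators outside $\mathfrak c$. Let $H_1$ be the $\mathfrak g$-submodule generated by $\hat G$.

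The module $H_1/U(\mathfrak g)G^-$ is a non-zero $\mathfrak k$-finite quotient of the module induced from $G$. The standard parabolic with Levi subalgebra $\mathfrak c$ satisfies (i) and (ii), so this quotient is $L$ by section 5.1. Dividing $H_1$ by the maximal submodule of $U(\mathfrak g)G^-$ gives (10). It does not split, because $\hat G$ does not.

*The lowest $Z$-eigenspace.* For $\mathfrak b^{(\ell)}$, the highest weight of $L^-$ is that of $L$ minus $\eta$. Choose a regular $Y$ near $Z$. Since $Z(\eta)<0$, we reach $\mathfrak b_Y$ from $\mathfrak b^{(\ell)}$ by flipping further roots, each with $Z\le0$.

A further root in the same sector lies in a column $\pm\delta_a$ with $a>\ell$, since no two flipped roots add up to a P-root. (For $F(4)$ there are none.) By Lemma 3 it is added to the weight of $L$, and it may or may not be added to that of $L^-$. A root in the other sector is orthogonal to all flipped roots of the first, so it changes both weights in the same way.

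Thus the $\mathfrak b_Y$-highest weight of $L^-$ is $\nu_Y-\eta$ minus a sum of roots with $Z\le0$. The lowest $Z$-eigenvalue on $L^-$ therefore exceeds that on $L$ by at least $-Z(\eta)>0$. So $H^0\cong V$, and $H^0$ generates $H$ because (10) does not split. Hence $W\ne L$, and Theorem 1 is proved. ∎

### 5.4 Superspaces which carry every representation

We now prove the corollary. If $Z(\gamma_m)=0$ then $Z(\gamma_j)\le0\le Z(\eta)$, so Theorem 1 applies to every unitary representation.

For the converse we need representations at the threshold of the long series. Fix all labels except the dilation weight, and consider the half-line on which $(\lambda+\rho,\gamma_m)>0$ in every sector. There the Kac modules are irreducible, by (3). Their forms are positive for large dilation weight, and hence on the whole half-line. Theorem 2 then shows that $M(\lambda)$ is irreducible, and the same continuity argument on each weight space shows that it is unitary. At the end point its form is semidefinite, so $L(\lambda)$ is unitary.

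We may therefore choose a unitary $\lambda$ with $j=m$ in a given sector and with large R-symmetry labels. Then $\ell=1$, $\eta=\gamma_m$ and the sector is not exceptional. Conditions (i) and (ii) give $Z(\gamma_m)=0$. ∎

## 6 Examples

### 6.1 Four dimensions

In the Dynkin labels of [3], $j=1$ means $n_1=n_2=0$, and $j=2$ means $n_2=n_1+1$. On the spaces considered there, condition (ii) is automatic. Condition (i) says that node 2 is uncrossed when $j=1$, and that nodes 1 and 2 are both uncrossed when $j=2$. The same holds at the other end of the diagram. This includes the result of [3] for analytic superspaces. On the other spaces of that diagram, Theorem 2 shows that one covariant constraint suffices for each sector in which (i) fails.

A general flag superspace consists of flags in $\mathbb C^{4|N}$, one member of which has even dimension two. The corollary says that it carries every unitary representation without constraints exactly when

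- the smallest subspace of the flag has both even and odd directions, and
- the quotient by the largest proper subspace has both even and odd directions.

This is impossible for $N=1$. For $N\ge2$ it admits spaces which do not come from the diagram of [3]. One example is the space of flags $(1|1)\subset(2|1)\subset(3|1)$ in $\mathbb C^{4|2}$, of dimension $(7|6)$.

Condition (ii) can be seen on the flags $(0|1)\subset(2|1)\subset(4|1)$ in $\mathbb C^{4|2}$. Take the half-BPS multiplet with $SU(2)$ Dynkin label $k$, for which (i) holds. We have $\ell=2$ if $k\le1$ and $\ell=1$ otherwise. So the hypermultiplet needs no constraints on this space, while every multiplet with $k\ge2$ does.

### 6.2 Three, five and six dimensions

In three dimensions $x_{1,2}=\Delta\pm J$. For $N\ge3$, every analytic superspace with a Levi factor $gl(2|p)$, $p\ge1$, carries all unitary representations without constraints. For $N=2$ no superspace does so, because $\gamma_2+\bar\gamma_2$ is a P-root.

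In five dimensions take $Z=\Delta-r$. The Levi subalgebra is $osp(2|4)\oplus\mathbb C$. The superspace has five spacetime coordinates, four odd coordinates and one coordinate on $\mathbb{CP}^1$. Since $Z(\gamma_4)=0$, every unitary multiplet of $F(4)$ is an unconstrained field on it. The half-BPS multiplets have $j=1$ and carry no indices. The stress tensor multiplet has $\lambda=(3;0,0;0)$ and $j=3$, so its field takes values in an atypical representation of $osp(2|4)$.

In six dimensions the corollary applies to every analytic superspace with a Levi factor $gl(4|p)$, $p\ge1$. This justifies the use of unconstrained fields for all four unitary series in the formalism of [4].

## A Appendix: superfields and induced modules

We prove Lemma 2 by the usual Taylor expansion argument; compare [14]. Put $I=U(\mathfrak g)\otimes_{U(\mathfrak p)}V$. Its weight spaces are finite dimensional.

Let $u\in V$ be a highest weight vector for some $\mathfrak b_Y\subset\mathfrak p$, with Dynkin labels $n_\alpha$ at the simple roots of $\mathfrak k$. The vectors $f_\alpha^{n_\alpha+1}u$ vanish in every $\mathfrak k$-finite quotient of $I$. Once they are divided out, $u$ generates a finite dimensional $\mathfrak k$-module. The whole quotient is then $\mathfrak k$-finite, because $U(\mathfrak g)$ is so under the adjoint action. This quotient is therefore $W$.

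Since $\mathfrak g_{-1}$ kills $U(\mathfrak k)u$ and commutes with $\mathfrak g_{-1/2}$, the Poincaré–Birkhoff–Witt theorem shows that $D$ is bounded below on $W$, with finite dimensional eigenspaces.

Let $K$ be the simply connected group of $\mathfrak k$, which allows non-integral dilation weights. Let $N_\pm$ be the unipotent supergroups of $\mathfrak g_{\pm1/2}\oplus\mathfrak g_{\pm1}$. The connected supermanifold $\mathcal G=N_+\times K\times N_-$ covers the part of the supergroup lying over affine spacetime, so $\mathfrak g$ acts on it from both sides. A superfield on $X$ is a holomorphic function $\Phi:\mathcal G\to V^*$ which is equivariant under the right action of $\mathfrak p$. Taking derivatives at the identity embeds the space of superfields, as a $\mathfrak g$-module, in the full dual of $I$.

The $\mathfrak k$-finite functionals on $I$ form a $\mathfrak g$-submodule, and each is supported on finitely many weights. Each also kills $f_\alpha^{n_\alpha+1}u$, since that vector is zero or generates an infinite dimensional irreducible $sl(2)$-module. These functionals therefore lie in the graded dual of $W$.

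Conversely, for $\varphi$ in the graded dual of $W$, define
$$\Phi(n_+,k,n_-)(x)=\varphi(n_+\,k\,n_-\,x),\qquad x\in V .$$
The series for $n_-$ terminates because $D$ is bounded below. The group $K$ acts because $W$ is $\mathfrak k$-finite. Only finitely many terms of the series for $n_+$ contribute. So $\Phi$ is holomorphic on all of $\mathcal G$. It is equivariant and $\mathfrak k$-finite, and its Taylor series is $\varphi$. ∎
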